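# Reversal of reduced words and the flag manifold over the semifield $\mathbf Z$

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $\mathcal B$ be the flag manifold of a pinned, simply connected, simply laced semisimple group $G$ over $\mathbf C$. Let $W$ be the Weyl group, with length $w\mapsto|w|$ and Bruhat order $\le$. In [L20], Lusztig attaches to $G$ a flag manifold $\mathcal B(\mathbf Z)$ over the tropical semifield. Its points are obtained from rational curves in the totally nonnegative part $\mathcal B_{\ge0}$, by recording the orders of vanishing of their coordinates in a canonical basis. Curves lying in the intersection of two opposite Bruhat cells give subsets $P_{v,w}(\mathbf Z)$, whose definition involves no reduced expression (see 1.4).

This paper gives a short proof of the main theorem of [L20].

**Theorem 0.2.** (a) *The subsets $P_{v,w}(\mathbf Z)$, for $v\le w$ in $W$, form a partition of $\mathcal B(\mathbf Z)$.*

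(b) *For $v\le w$, every reduced expression of $w$ gives an explicit bijection $\mathbf Z^{|w|-|v|}\to P_{v,w}(\mathbf Z)$, namely the map 3.4(a).*

**0.3.** The main difficulty is the injectivity in (b), since one cannot subtract in the tropical semifield. We obtain it from a symmetry. A reduced word for $w$ gives affine coordinates $(a_1,\dots,a_m)$ on the Bruhat cell of $w$. Reading the word and the coordinates backwards turns a point $B$ of this cell into a point $B'$ of the cell of $w^{-1}$. This operation preserves nonnegativity. At the level of orders of vanishing:

(i) the parameters of $B$ determine its canonical basis coordinates;

(ii) the canonical basis coordinates of $B$ determine the parameters of $B'$.

Since $B''=B$, applying (ii), (i), (ii) in turn recovers the parameters of $B$ from its coordinates.

Apart from standard structure theory, we use only the three facts from [L93], [L94] stated in 1.2. The Marsh–Rietsch parametrization is not assumed; it is obtained in 3.1. The same argument shows that $\mathcal B(\mathbf Z)$ does not depend on the highest weight used to define it (3.5).

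**0.4.** The argument in [L20] quotes the parametrization theorem of [MR], and uses the compatibility of the canonical basis with Demazure modules and with the Chevalley involution. For injectivity it cancels a factor $y_i(k)$ on the left, by means of [L20, 1.4(a)]. That cancellation is not valid over $\mathbf Z$ in general: on the two-dimensional module of $SL_2$ the operator is $(a,b)\mapsto(a,\min(a+k,b))$. No such cancellation occurs below.

Bao and He [BH] treat arbitrary semifields and Kac–Moody data, a generality not attempted here. They work with Demazure modules, Deodhar components and the Chamber Ansatz of [BZ97], [MR]. None of these is needed here.

Several of our ingredients are borrowed.

- Up to a monomial substitution, the parameters are those of Marsh and Rietsch, with factors normalized as in [BZ01].
- Statement 2.4(a) is essentially [L20, 3.3, 3.4], which rests on the proof of [MR, 11.9]. The use of supports for disjointness is from [L20, 3.11].
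- The approximation, truncation and sign arguments in 2.5, 2.6 and 3.1 follow ideas of [R] and [MR, §11].
- Reversal is a variant of the chiral map of Galashin and Lam [GL], which is related to the twist of [BFZ], [BZ97]. They prove that their map preserves total positivity, also by passing to a closure, and that it is subtraction-free.
- Boretsky [Bo] recovers the parameters from extremal Plücker coordinates in type $A$, for particular reduced words.
- Tropicalizing a subtraction-free involution is a familiar device; see [L23, 1.7].

The contribution of this paper is to obtain both the positivity of reversal and (ii) from the single relation 2.2(a), and to deduce the theorem from them.

## Contents

1. The set $\mathcal B(\mathbf Z)$.
2. Preparatory results.
3. Parametrizations.

## 1. The set $\mathcal B(\mathbf Z)$

**1.1.** The pinning provides opposite Borel subgroups $B^\pm=TU^\pm$ and, for $i\in I$, a simple root $\alpha_i$, a coroot $\alpha_i^\vee$ and homomorphisms $x_i(a)=\exp(ae_i)\in U^+$, $y_i(a)=\exp(af_i)\in U^-$. Put $\dot s_i=y_i(1)x_i(-1)y_i(1)$, so that $\dot s_i^2=\alpha_i^\vee(-1)$. For a reduced word $(i_1,\dots,i_m)$ of $w$, the element $\dot w=\dot s_{i_1}\cdots\dot s_{i_m}$ depends only on $w$. We identify $\mathcal B=G/B^+$ and set
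$$\mathcal B_w=B^+\dot wB^+/B^+,\qquad \mathcal B_{v,w}=\mathcal B_w\cap(B^-\dot vB^+/B^+).$$
The sets $\mathcal B_{v,w}$ with $v\le w$ partition $\mathcal B$.

Let $\mu$ be a regular dominant weight. An example is $\rho$, defined by $\langle\alpha_i^\vee,\rho\rangle=1$ for all $i$. Let $V_\mu$ be the simple module of highest weight $\mu$, with highest weight vector $\xi_\mu$. The weights $w\mu$ are distinct, and their weight spaces are lines. Write $e_i^{(n)},f_i^{(n)}$ for the divided powers, taken to be $0$ if $n<0$. The representation theory of $SL_2$ gives:

(a) *If $\eta$ has weight $\nu$ and $e_i\eta=0$, then $\dot s_i\eta=f_i^{(\langle\alpha_i^\vee,\nu\rangle)}\eta$. In particular, $\dot w\xi_\mu=f_{i_1}^{(d_1)}\cdots f_{i_m}^{(d_m)}\xi_\mu$ for some $d_1,\dots,d_m\in\mathbf N$.*

We order weights in the usual way. A nonzero weight vector $\eta$ is the highest weight component of every vector in $U^-\eta$, and the lowest weight component of every vector in $U^+\eta$. Hence:

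(b) *If $gB^+\in\mathcal B_{v,w}$, then the highest component of $g\xi_\mu$ has weight $v\mu$ and the lowest has weight $w\mu$.*

**1.2.** Let $\beta_\mu$ be the canonical basis of $V_\mu$. It consists of weight vectors and contains $\xi_\mu$. Coordinates of vectors are always taken in this basis. Let $U^-_{\ge0}$ be the monoid generated by the $y_i(a)$ with $a\ge0$. The set $\mathcal B_{\ge0}$ is the closure of its image in $\mathcal B$, in the usual topology. We quote three results.

(a) *The matrices of $e_i^{(n)}$ and $f_i^{(n)}$ in $\beta_\mu$ have entries in $\mathbf N$* [L93, 22.1.7].

(b) *We have $gB^+\in\mathcal B_{\ge0}$ if and only if some nonzero multiple of $g\xi_\mu$ has all coordinates in $\mathbf R_{\ge0}$* [L94, 8.17].

(c) *The set $U^-_{\ge0}$ is closed in $U^-$. For any reduced word $(i_1,\dots,i_m)$ of $w$, its intersection with $B^+\dot wB^+$ consists of the products $y_{i_1}(h_1)\cdots y_{i_m}(h_m)$ with all $h_k>0$* [L94, 2.7–2.9, 4.2].

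From (a) and 1.1(a) we get:

(d) *$\dot w\xi_\mu$ is a positive integer multiple of an element of $\beta_\mu$.*

**1.3.** Let $\mathbf k=\mathbf C(x)$, and let $r:\mathbf k\to\mathbf Z\cup\{\infty\}$ be the order of vanishing at $x=0$. Let $K\subset\mathbf k$ be the semifield of functions taking values in $\mathbf R_{>0}$ at all sufficiently small $t>0$. Then $r(K)=\mathbf Z$. For $a,b\in K\cup\{0\}$ we have
$$r(ab)=r(a)+r(b),\qquad r(a+b)=\min(r(a),r(b)).$$
We apply $r$ to sequences and vectors coordinate by coordinate. We keep the notation $U^\pm,T,B^\pm$ for groups of $\mathbf k$-points; 1.1 holds over $\mathbf k$ as well. A vector of $\mathbf k\otimes V_\mu$ is called *nonnegative* if its coordinates lie in $K\cup\{0\}$.

A $\mathbf k$-point $B$ of $\mathcal B$ is a rational map $t\mapsto B(t)$. Let $\mathcal B(K)$ be the set of those $B$ with $B(t)\in\mathcal B_{\ge0}$ for all sufficiently small $t>0$. Let $\mathcal B_{v,w}(K)=\mathcal B(K)\cap\mathcal B_{v,w}(\mathbf k)$. Dividing a vector by one of its nonzero coordinates and applying 1.2(b) at small $t$, we see:

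(a) *For $g\in G(\mathbf k)$, we have $gB^+\in\mathcal B(K)$ if and only if some nonzero multiple of $g\xi_\mu$ is nonnegative.*

**1.4.** Fix any regular dominant weight $\lambda$, and write $\beta=\beta_\lambda$. Let $P(\mathbf Z)$ be the set of maps $\beta\to\mathbf Z\cup\{\infty\}$, not identically $\infty$, modulo addition of integer constants. Define
$$\pi:\mathcal B(K)\to P(\mathbf Z)$$
by sending $gB^+$ to the class of $r(g\xi_\lambda)$. Rescaling $g\xi_\lambda$ does not change this class. The sets defined in [L20, 1.10–1.12, 3.9] are
$$\mathcal B(\mathbf Z)=\pi(\mathcal B(K)),\qquad P_{v,w}(\mathbf Z)=\pi(\mathcal B_{v,w}(K)).$$

## 2. Preparatory results

**2.1.** For $i\in I$ and $a\in\mathbf k$ put $z_i(a)=x_i(a)\dot s_i$. Put also
$$p_i(0)=q_i(0)=\dot s_i,\qquad q_i(a)=\alpha_i^\vee(a),\quad p_i(a)=y_i(a^{-1})q_i(a)\quad(a\ne0).$$
In $SL_2$ we have
$$z_i(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad p_i(a)=\begin{pmatrix}a&0\\1&a^{-1}\end{pmatrix}\quad(a\neq0).$$
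Hence $z_i(a)=\dot s_iy_i(-a)$ and $p_i(a)U^+=z_i(a)U^+$ for all $a$.

From now on we fix $w\in W$ and a reduced word $\mathbf i=(i_1,\dots,i_m)$ of $w$. For $a,c\in\mathbf k^m$ and $0\le k\le m$ we write
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \zeta_k=z_{i_1}(a_1)\cdots z_{i_k}(a_k),\qquad g_k=p_{i_1}(c_1)\cdots p_{i_k}(c_k).$$
The standard description of Bruhat cells says:

(a) *We have $\zeta_k\in U^+\dot w_k\cap\dot w_kU^-$, and $a\mapsto\zeta_mB^+$ is an isomorphism of affine $m$-space onto $\mathcal B_w$.*

Let $\chi_i$ be the additive character of $U^+$ with $\chi_i(x_j(a))=\delta_{ij}a$. Its kernel is normalized by $\dot s_i$, so $uz_i(a)U^+=z_i(a+\chi_i(u))U^+$ for $u\in U^+$. Therefore each $c$ determines a unique $a$ such that
$$g_kU^+=\zeta_kU^+\quad\text{for all }k.\tag{b}$$
Indeed, if $g_{k-1}=\zeta_{k-1}u$, then $a_k=c_k+\chi_{i_k}(u)$. As $u$ depends only on $c_1,\dots,c_{k-1}$, the map $c\mapsto a$ is a bijection of $\mathbf k^m$, and also of $\mathbf C^m$. We always assume that $c$ and $a$ correspond in this way. In particular, $c\mapsto g_mB^+$ is a bijection $\mathbf k^m\to\mathcal B_w(\mathbf k)$.

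By (a), (b), 1.2(d) and 1.3(a):

(c) *The lowest component of $g_k\xi_\mu$ is $\dot w_k\xi_\mu$. Hence $g_kB^+\in\mathcal B(K)$ if and only if $g_k\xi_\mu$ is itself nonnegative.*

**2.2.** Let $\mathbf i'=(i_m,\dots,i_1)$, a reduced word of $w^{-1}$, and let $a'=(a_m,\dots,a_1)$. We use primes for all objects attached to $(\mathbf i',a')$. Thus each $c$ gives a sequence $c'$, and $c''=c$.

Let $\tau$ be the antiautomorphism of $G$ which fixes $T$ pointwise and exchanges $x_i(a)$ with $y_i(-a)$. A calculation in $SL_2$ shows that $\tau$ fixes $\dot s_i$. Hence it fixes every $q_i(a)$ and every $z_i(a)$. It follows that $\zeta_m=\zeta_{m-l}\,\tau(\zeta'_l)$. By 2.1(a),(b), this gives
$$\dot w_{m-l}^{-1}\,g_m\in U^-\,\tau(g'_l)\,U^+\qquad(0\le l\le m).\tag{a}$$

**2.3.** Call a subset $Z\subset[1,m]$ *positive* if, for each $k\in[1,m]$, the letters $i_l$ with $l\in Z$, $l<k$, followed by $i_k$, form a reduced word. Let $v_k$ be the ordered product of the $s_{i_l}$ with $l\in Z$, $l\le k$. Then $Z$ is positive exactly when $v_{k-1}s_{i_k}>v_{k-1}$ for all $k$, that is, when $v_{k-1}\alpha_{i_k}>0$ for all $k$. As in [MR, 3.5] we have:

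(a) *The map $Z\mapsto v_m$ is a bijection from the positive subsets onto $\{v\in W;\,v\le w\}$, and $Z$ has $|v_m|$ elements.*

Indeed, $v_m$ is given by a reduced subword of $\mathbf i$. Positivity means that $v_{k-1}$ is the smaller of $v_k$ and $v_ks_{i_k}$, so $v_m$ determines $Z$. Conversely, start from $v_m=v\le w$ and apply this rule. The lifting property of the Bruhat order gives $v_k\le w_k$ for all $k$. So $v_0=1$, and (a) follows.

The *zero set* of $c\in\mathbf k^m$ is $\{k;\,c_k=0\}$. Put $n_k=q_{i_1}(c_1)\cdots q_{i_k}(c_k)$. If $Z$ is the zero set of $c$, then $n_k$ represents $v_k$.

(b) *If the zero set of $c$ is positive, then $g_k\in U^-n_k$ for all $k$.*

This follows by induction on $k$, since $n_{k-1}$ conjugates $y_{i_k}(\mathbf k)$ into $U^-$.

**2.4.** Put $\theta(c)=g_m\xi_\lambda$. Let $Z$ be positive and let $J=[1,m]-Z$. We show:

(a) *There are Laurent polynomials $Q_b$ $(b\in\beta)$ with coefficients in $\mathbf N$, in variables indexed by $J$, such that $\theta(c)=\sum_bQ_b((c_k)_{k\in J})\,b$ for all $c$ with zero set $Z$.*

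We use induction on $m$, the case $m=0$ being clear. Put $i=i_1$ and write $\theta(c)=p_i(c_1)\eta$. The zero set of $(c_2,\dots,c_m)$ is positive for $(i_2,\dots,i_m)$, so the induction hypothesis applies to $\eta$. If $1\notin Z$, we conclude by 1.2(a).

Suppose that $1\in Z$. It suffices to prove that $e_i\eta=0$. For then $e_i$ kills each weight component of $\eta$, and by 1.1(a) and 1.2(a) the vector $\dot s_i\eta$ is obtained from $\eta$ by a fixed matrix with entries in $\mathbf N$.

Let $X_k=\operatorname{Ad}(g_k^{-1})f_i$. We claim that $X_k\in\operatorname{Lie}U^+$ for $k\ge1$. This holds for $X_1=-e_i$. Suppose it holds for $X_{k-1}$. By 2.3(b), $X_{k-1}$ also lies in $\operatorname{Ad}(n_{k-1}^{-1})\operatorname{Lie}U^-$. As $v_{k-1}\alpha_{i_k}>0$, it lies in the sum of the root spaces for the positive roots other than $\alpha_{i_k}$. This sum is stable under the subgroup $SL_2$ attached to $i_k$, so it contains $X_k$. This proves the claim.

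Now $X_m\xi_\lambda=0$ gives $f_i\dot s_i\eta=0$, that is, $e_i\eta=0$. This proves (a).

**2.5.** In this subsection we work over $\mathbf C$. Let $D=\{g_mB^+;\,c\in\mathbf R_{>0}^m\}$. We show:

(a) *$D$ is a dense subset of $\mathcal B_{\ge0}\cap\mathcal B_w$.*

For $c\in\mathbf R_{>0}^m$, moving the torus factors to the right gives
$$g_m=y_{i_1}(h_1)\cdots y_{i_m}(h_m)\,n_m,\tag{b}$$
where $h_k$ is $c_k^{-1}$ times a Laurent monomial in $c_1,\dots,c_{k-1}$. So $c\mapsto h$ is a bijection of $\mathbf R_{>0}^m$. Since $U^-\to\mathcal B$ is an open embedding, 1.2(c) shows that $D=\mathcal B_{\ge0}\cap\mathcal B_{1,w}$.

Let $B\in\mathcal B_{\ge0}\cap\mathcal B_w$, and let $\eta$ be a nonnegative vector spanning its line in $V_\rho$. Choose $e_{j_1}\cdots e_{j_n}\eta\ne0$ with $n$ maximal. This vector is killed by every $e_j$, so it is a multiple of $\xi_\rho$. For $\epsilon>0$ put $u_\epsilon=x_{j_1}(\epsilon)\cdots x_{j_n}(\epsilon)$. By 1.2(a), $u_\epsilon\eta$ is nonnegative and has a nonzero coordinate at $\xi_\rho$. As $U^+$ preserves $\mathcal B_w$, we get $u_\epsilon B\in\mathcal B_{\ge0}\cap\mathcal B_{1,w}$ from 1.2(b) and 1.1(b). Letting $\epsilon\to0$ proves (a).

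**2.6.** We show:

(a) *Let $a\in\mathbf k^m$ satisfy $\zeta_mB^+\in\mathcal B(K)$. Then $\zeta_kB^+\in\mathcal B(K)$ for all $k$, and $\zeta'_mB^+\in\mathcal B(K)$.*

By evaluation at small $t>0$, it is enough to prove this for $a\in\mathbf C^m$, with $\mathcal B_{\ge0}$ in place of $\mathcal B(K)$. The conclusions are closed conditions on $a$. By 2.1(a) and 2.5(a) we may therefore assume that $c\in\mathbf R_{>0}^m$. Then $\zeta_kB^+=g_kB^+$ lies in $\mathcal B_{\ge0}$, and it remains to check that $c'\in\mathbf R_{>0}^m$.

Let $\Delta(g)$ be the coordinate of $g\xi_\rho$ at $\xi_\rho$. This function is invariant under $U^-$ on the left and $U^+$ on the right. It is also invariant under $\tau$, as one sees on the dense set $U^-TU^+$. So 2.2(a) gives
$$\Delta(g'_l)=\Delta(\dot w_{m-l}^{-1}g_m).$$
The right side is the coefficient of $\dot w_{m-l}\xi_\rho$ in $g_m\xi_\rho$. By 2.5(b), $g_m\xi_\rho$ is a combination with positive coefficients of all the vectors $f_{i_1}^{(d_1)}\cdots f_{i_m}^{(d_m)}\xi_\rho$. These vectors are nonnegative, and $\dot w_{m-l}\xi_\rho$ is one of them by 1.1(a). Hence $\Delta(g'_l)>0$ for all $l$.

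If $c'_1,\dots,c'_{l-1}$ are nonzero, then $g'_{l-1}\in U^-T$ and $\Delta(g'_l)=c'_1\cdots c'_l$; this holds also when $c'_l=0$. By induction on $l$, all $c'_l$ are positive. This proves (a).

## 3. Parametrizations

**3.1.** Call $c$ *admissible* if it lies in $(K\cup\{0\})^m$ and its zero set is positive. We show:

(a) *We have $g_mB^+\in\mathcal B(K)$ if and only if $c$ is admissible.*

If $c$ is admissible, then $\theta(c)$ is nonnegative by 2.4(a), so $g_mB^+\in\mathcal B(K)$.

Conversely, suppose that $g_mB^+\in\mathcal B(K)$. By 2.6(a) and 2.1(b),(c), every $g_k\xi_\rho$ is nonnegative. Assume inductively that $(c_1,\dots,c_{k-1})$ is admissible, and put $v=v_{k-1}$, $i=i_k$. By 2.3(b) we have $g_{k-1}\in U^-n_{k-1}$. Here $n_{k-1}=\dot vt$, where $t\in T$ and every character of $T$ takes a value in $K$ at $t$.

Suppose that $vs_i<v$, and put $u=vs_i$. Then $\dot vt$ conjugates $x_i(c_k)$ into $U^-$. Since $p_i(c_k)\in x_i(c_k)\dot s_iU^+$, the highest component of $g_k\xi_\rho$ is
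$$\dot vt\dot s_i\xi_\rho\in K\,\dot u\dot s_i^2\xi_\rho=-K\,\dot u\xi_\rho.$$
By 1.2(d), this contradicts nonnegativity. So $vs_i>v$, and the zero set of $(c_1,\dots,c_k)$ is positive.

If $c_k\ne0$, then by 2.3(b) the highest component of $g_k\xi_\rho$ is $c_k\rho(t)\dot v\xi_\rho$. Hence $c_k\in K$. This completes the induction and proves (a).

Combining (a) with 2.1 and 2.3, we obtain:

(b) *Let $Z$ be the positive subset corresponding to $v\le w$. Then $c\mapsto g_mB^+$ is a bijection from the admissible sequences with zero set $Z$ onto $\mathcal B_{v,w}(K)$.*

Combining (a), for $\mathbf i$ and for $\mathbf i'$, with 2.6(a), we obtain:

(c) *If $c$ is admissible for $\mathbf i$, then $c'$ is admissible for $\mathbf i'$.*

**3.2.** We show:

(a) *For admissible $c$, the sequence $r(c')$ is determined by $r(\theta(c))$.*

For $0\le l\le m$ put $\eta_l=\tau(n'_l)\xi_\lambda$. This is a nonzero vector of some weight $\nu_l\in W\lambda$. It thus has a single nonzero coordinate, which we call $\delta_l$.

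By 3.1(c) and 2.3(b) we have $\tau(g'_l)\in\tau(n'_l)U^+$. Hence 2.2(a) gives
$$\dot w_{m-l}^{-1}\,\theta(c)\in U^-\eta_l.$$
So $\nu_l$ is the highest of the weights $w_{m-l}^{-1}\nu$, where $\nu$ runs through the weights occurring in $\theta(c)$. Moreover, $\dot w_{m-l}\eta_l$ is the component of $\theta(c)$ of weight $w_{m-l}\nu_l$. Therefore $\delta_l$ equals the coordinate of $\theta(c)$ at that weight, up to a factor in $\mathbf C^*$. Since $r(\theta(c))$ records which coordinates are nonzero, it determines all $\nu_l$ and all $r(\delta_l)$.

Now let $l\ge1$, let $j$ be the $l$-th letter of $\mathbf i'$, and put $N=\langle\alpha_j^\vee,\nu_{l-1}\rangle$. We have $N\ne0$ because $\lambda$ is regular. Also $\eta_l=q_j(c'_l)\eta_{l-1}$.

- If $c'_l=0$, then $\nu_l=s_j\nu_{l-1}\ne\nu_{l-1}$.
- If $c'_l\ne0$, then $\nu_l=\nu_{l-1}$ and $\delta_l=(c'_l)^N\delta_{l-1}$.

Thus
$$r(c'_l)=\begin{cases}\infty&\text{if }\nu_l\ne\nu_{l-1},\\ \bigl(r(\delta_l)-r(\delta_{l-1})\bigr)/N&\text{if }\nu_l=\nu_{l-1}.\end{cases}$$
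This proves (a).

**3.3.** We show:

(a) *For admissible $c,\tilde c$, we have $r(\theta(c))=r(\theta(\tilde c))$ if and only if $r(c)=r(\tilde c)$.*

The sequence $r(c)$ determines the zero set of $c$. By 2.4(a) and 1.3 it then determines $r(\theta(c))$. This proves the "if" part.

Let $\theta'$ be the analogue of $\theta$ for $\mathbf i'$. In the list
$$r(\theta(c)),\qquad r(c'),\qquad r(\theta'(c')),\qquad r(c'')=r(c),$$
each term determines the next. The first step is 3.2(a). Since $c'$ is admissible, the second step is the "if" part for $\mathbf i'$, and the third is 3.2(a) for $\mathbf i'$. This proves (a).

**3.4.** We now prove Theorem 0.2. The sets $P_{v,w}(\mathbf Z)$ cover $\mathcal B(\mathbf Z)$, since the sets $\mathcal B_{v,w}(K)$ cover $\mathcal B(K)$. Given a point of $P_{v,w}(\mathbf Z)$, consider the weights of those $b\in\beta$ at which it is finite. By 1.1(b), the highest of them is $v\lambda$ and the lowest is $w\lambda$. As $\lambda$ is regular, the point determines $v$ and $w$. This proves 0.2(a).

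Let $Z$ be the positive subset corresponding to $v\le w$. Its complement $J$ has $|w|-|v|$ elements. Let $E_b\subset\mathbf Z^J$ be the set of exponents occurring in the polynomial $Q_b$ of 2.4. Define $\Theta:\mathbf Z^J\to P(\mathbf Z)$ by
$$\Theta(\gamma)=\text{the class of }\Bigl(b\mapsto\min_{e\in E_b}\sum_{k\in J}e_k\gamma_k\Bigr),\tag{a}$$
with $\min\emptyset=\infty$. For admissible $c$ with zero set $Z$ we have
$$\pi(g_mB^+)=\Theta\bigl((r(c_k))_{k\in J}\bigr).$$
Since $r(K)=\mathbf Z$, it follows from 3.1(b) that the image of $\Theta$ is $P_{v,w}(\mathbf Z)$.

By 2.1(c), $r(\theta(c))$ takes the value $0$ at the basis vector of weight $w\lambda$. So $r(\theta(c))$ is determined by its class in $P(\mathbf Z)$, and 3.3(a) shows that $\Theta$ is injective. This proves 0.2(b). $\square$

**3.5.** By 3.3 and 3.4, two points of $\mathcal B(K)$ have the same image under $\pi$ exactly when they lie in the same $\mathcal B_w(\mathbf k)$ and their sequences satisfy $r(c)=r(\tilde c)$. This condition does not involve $\lambda$. Hence:

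(a) *As a quotient of $\mathcal B(K)$, the set $\mathcal B(\mathbf Z)$ is independent of $\lambda$. So are its partition and the bijections $\Theta$.*

Finally we compare $\Theta$ with the map of [L20, 3.4, 3.9]. Moving the torus factors of $g_m$ to the right leaves a product with factors $\dot s_{i_k}$ for $k\in Z$ and $y_{i_k}(h_k)$ for $k\in J$. This is the product used in [MR] and [L20]. Here $h_k$ is $c_k^{-1}$ times a Laurent monomial in the $c_l$ with $l\in J$, $l<k$. So the map of [L20] is $\Theta$ composed with a triangular automorphism of $\mathbf Z^J$, and it too is a bijection onto $P_{v,w}(\mathbf Z)$.
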